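\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sub}{Sub}

\title{A short proof that linearly many subdivisions separate edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete proved that $O(|H|^2n)$ subdivisions of $H$ and single edges suffice to strongly separate the edges of any $n$-vertex graph. We give a short proof of their theorem, based on breadth-first search. The only result it quotes is the classical average degree condition for a clique subdivision.
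\end{abstract}

\section{Introduction}

A family $\mathcal F$ of subgraphs of a graph $G$ is a \emph{(strongly) separating system} of $G$ if, for every ordered pair $(e,e')$ of distinct edges of $G$, some member of $\mathcal F$ contains $e$ and avoids $e'$. When the members of $\mathcal F$ are taken from a class $\Sigma$, we call it a \emph{separating $\Sigma$-system}.

Separating families of sets go back to R\'enyi~\cite{renyi}. In graphs, the case that has received most attention is that of paths. Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan~\cite{falgas}, for a weaker notion of separation, and Balogh, Csaba, Martin and Pluh\'ar~\cite{balogh}, for the one above, conjectured that $O(n)$ paths suffice in every $n$-vertex graph. After Letzter~\cite{letzter} obtained $O(n\log^\star n)$, the conjectures were proved by Bonamy, Botler, Dross, Naia and Skokan~\cite{bonamy} with the bound $19n$. This was recently lowered to $10n$ by Liu, Xu and Yang~\cite{liu} and to $7.75n$ by Cranston, Noyman and Yu~\cite{cranston}.

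A \emph{subdivision} of a graph $H$, or \emph{$H$-subdivision}, arises by replacing the edges of $H$ with internally disjoint paths of length at least one, its \emph{branch paths}. We write $\sub(H)$ for the class formed by all $H$-subdivisions together with $K_2$. J{\o}rgensen and Pyber~\cite{jorgensen} showed that, for fixed $t$, linearly many members of $\sub(K_t)$ cover the edges of any graph. Botler and Naia~\cite{botler} found separating systems of linear size for $\sub(K_3)$ and $\sub(K_4)$, and proposed the following.

\begin{conjecture}[\cite{botler}]\label{conj}
If $H$ is a fixed graph with at least one edge, then all $n$-vertex graphs have separating $\sub(H)$-systems of size $O(n)$.
\end{conjecture}

Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete~\cite{source} proved it, with a constant that is quadratic in the number $|H|$ of vertices of $H$. (The edge in $H$ is needed, since otherwise only copies of $K_2$ can separate anything.)

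\begin{theorem}[\cite{source}]\label{thm:main}
For some absolute constant $C$, and for all graphs $H$ with at least one edge, every graph on $n$ vertices has a separating $\sub(H)$-system of size at most $C|H|^2n$.
\end{theorem}

The proof in~\cite{source} first treats $3$-connected graphs. It starts from the Botler--Naia theorem for $K_3$, joins each separating cycle to a clique subdivision by Menger's theorem, and derives six $H$-subdivisions from it. The general case then follows from the Tutte decomposition, by replacing virtual edges with paths.

In this note we give a simpler proof, which needs neither separating cycles, nor Menger's theorem, nor a reduction to $3$-connected graphs. A few rounds of breadth-first search cut $G$ into pieces of linear total order. Each piece is a star or comes with several disjoint connected sets that lie outside it and touch all of its edges. Through two such sets, \emph{any} path of the piece can be spliced into an $H$-subdivision disjoint from it, at the price of its first and last edges. It is therefore enough to separate by paths, and we include a short proof that this can be done.

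We keep two ideas from~\cite{source}: rerouting one branch path of a fixed subdivision, and having four disjoint subdivisions to choose from. Our treatment of paths is a shortened form of the argument in~\cite{bonamy}. Passing repeatedly to the neighbourhood of a connected set is a classical way to build minors and subdivisions, going back to Wagner~\cite{wagner} and Mader~\cite{mader67}; here we keep all the layers of the search instead of choosing one. We do not optimise $C$, and we do not address the further result of~\cite{source} on almost-balanced systems in $3$-connected graphs.

We conclude with two remarks: the same proof replaces $|H|^2$ by $|H|+|E(H)|$, and it proves Conjecture~\ref{conj} without quoting any result at all.

\section{Proofs}

Graphs are finite and simple, and a single vertex counts as a star. A family of subgraphs \emph{isolates} an edge $e$ if some member contains $e$, and $e$ is the only edge common to all members that contain it. This property survives adding members to the family and enlarging the host graph. A family that isolates every edge of $G$ is a separating system of $G$.

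\subsection{Proof of Theorem~\ref{thm:main}}

The one result that we quote is due to Bollob\'as and Thomason, and to Koml\'os and Szemer\'edi.

\begin{theorem}[\cite{bt98,ks}]\label{thm:clique}
There is a constant $c\ge 2$ such that, for all $s\ge1$, every graph $F$ with more than $cs^2|F|$ edges contains a subdivision of $K_s$.
\end{theorem}

Any proof of Theorem~\ref{thm:main} must use or reprove this statement, since a graph without a $K_s$-subdivision can only be separated by single edges.

\begin{definition}
Let $F$ be a subgraph of $G$. A \emph{connector} of $F$ is a set $T\subseteq V(G)\setminus V(F)$ such that $G[T]$ is connected and every edge of $F$ has an end with a neighbour in $T$.
\end{definition}

\begin{lemma}\label{lem:layers}
For every $k\ge0$, the edges of any $n$-vertex graph $G$ can be covered by subgraphs whose orders sum to at most $2^kn$, and each of which is a star or has $k$ pairwise disjoint connectors.
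\end{lemma}

\begin{proof}
For $k=0$ take $G$ itself. To pass from $k$ to $k+1$, keep the stars and split every other subgraph $F$ as follows. In each component of $F$ choose a root, and let $L_i$ be the set of vertices at distance $i$ from it in $F$. Whenever $L_i\neq\emptyset$, let $F_i$ be the graph on $L_i\cup L_{i+1}$ whose edges are those of $F$ inside $L_i$ or between $L_i$ and $L_{i+1}$. These graphs cover the edges of the component. Each vertex lies in at most two of them, so the sum of the orders at most doubles.

The graph $F_0$ is a star. For $i\ge1$, the set $L_0\cup\dots\cup L_{i-1}$ is a connector of $F_i$, because every edge of $F_i$ has an end in $L_i$, and that end has a neighbour in $L_{i-1}$. The $k$ connectors of $F$ are still connectors of $F_i$. They avoid $V(F)$, so they are disjoint from the new one.
\end{proof}

Let $H^+$ be obtained from $H$ by replacing one edge with a path of length three. Thus an $H^+$-subdivision is an $H$-subdivision with a branch path of length at least three.

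\begin{lemma}\label{lem:piece}
Suppose that $F\subseteq G$ has eight pairwise disjoint connectors and contains four vertex-disjoint $H^+$-subdivisions. Then some family of at most $384|F|$ subgraphs of $G$, all in $\sub(H)$, isolates every edge of $F$.
\end{lemma}

We prove Lemma~\ref{lem:piece} in Section~\ref{sec:piece}, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices, let $t=|H|\ge2$, and put $D=c(4t+8)^2$, so that $384\le D\le 64ct^2$. Apply Lemma~\ref{lem:layers} with $k=8$, and let $F$ be one of the resulting subgraphs.

If $F$ has at most $D|F|$ edges, we take each of them as a single edge. Otherwise $F$ is not a star, so it has eight disjoint connectors. By Theorem~\ref{thm:clique} it contains a subdivision of $K_{4t+8}$, and hence four vertex-disjoint subdivisions of the $(t+2)$-vertex graph $H^+$. So Lemma~\ref{lem:piece} applies.

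In both cases, at most $D|F|$ members of $\sub(H)$ isolate every edge of $F$. The union of these families isolates every edge of $G$, and its size is at most $2^8Dn\le 2^{14}ct^2n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:piece}}\label{sec:piece}

We use the theorem of Bonamy et al.~\cite{bonamy} in the following weaker form, which is proved in Section~\ref{sec:paths}.

\begin{lemma}\label{lem:paths}
Every $n$-vertex graph contains a family of at most $32n$ paths that isolates all of its edges.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:piece}]
Let $K^1,\dots,K^4$ be the four subdivisions. For $r\in[4]$, we view $K^r$ as an $H$-subdivision with a branch path $B_r$ of length at least three, and we give it two connectors $T_r,T_r'$ of its own. Let $E_r$ consist of the edges of $K^r$ and the edges of $G$ with one end in $T_r\cup T_r'$ and the other in $T_r\cup T_r'\cup V(F)$. The sets $E_1,\dots,E_4$ are pairwise disjoint.

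By Lemma~\ref{lem:paths}, there is a family $\mathcal P_r$ of at most $32|F|$ paths in $F-V(K^r)$ that isolates every edge of this graph. Consider a path $Q\in\mathcal P_r$ of length at least three. The first edges of $B_r$ and $Q$ have ends $a$ and $b$, respectively, with neighbours in $T_r$. Their last edges have ends $a'$ and $b'$ with neighbours in $T_r'$. As both paths have length at least three, $a\ne a'$ and $b\ne b'$. Replace the segment of $B_r$ between $a$ and $a'$ with a path that goes
\[
\text{from $a$ through $T_r$ to $b$,}\qquad\text{along $Q$ to $b'$,}\qquad\text{and through $T_r'$ to $a'$;}
\]
see Figure~\ref{fig}. Since $V(K^r)$, $V(Q)$, $T_r$ and $T_r'$ are pairwise disjoint, this turns $K^r$ into another $H$-subdivision $K^r_Q$. It contains all edges of $Q$ except possibly the first and the last, and its remaining edges lie in $E_r$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,v/.style={circle,fill,inner sep=1.5pt}]
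\fill[gray!20] (-1.5,1) ellipse (.8 and .55);
\fill[gray!20] (7.5,1) ellipse (.8 and .55);
\draw (0,2)--(6,2);
\draw[dashed] (1,0)--(6,0);
\draw[very thick] (0,0)--(1,0)--(-1.2,.8)--(-1.8,1)--(-1.2,1.2)--(1,2)--(5,2)--(7.2,1.2)--(7.8,1)--(7.2,.8)--(6,0);
\foreach \x in {0,1,5,6}{\node[v] at (\x,0) {};\node[v] at (\x,2) {};}
\node at (1,-.4) {$a$}; \node at (6,-.4) {$a'$};
\node at (1,2.4) {$b$}; \node at (5,2.4) {$b'$};
\node at (3,-.4) {$B_r$}; \node at (3,2.4) {$Q$};
\node at (-2.75,1) {$T_r$}; \node at (8.75,1) {$T_r'$};
\end{tikzpicture}
\caption{The rerouted branch path of $K^r_Q$, in bold.}\label{fig}
\end{figure}

For every $r\in[4]$ and $Q\in\mathcal P_r$, put into $\mathcal F$ the first and last edges of $Q$ and, if $Q$ has length at least three, the subdivision $K^r_Q$. Then $|\mathcal F|\le 4\cdot32|F|\cdot3=384|F|$.

Let $e\in E(F)$, and let $e'$ be any other edge of $G$. The ends of $e$ lie in at most two of the graphs $K^r$, and $e'$ lies in at most one of the sets $E_r$. So for some $r\in[4]$, the edge $e$ belongs to $F-V(K^r)$ and $e'\notin E_r$. Choose $Q\in\mathcal P_r$ containing $e$ but not $e'$. If $e$ is the first or last edge of $Q$, then it is itself a member of $\mathcal F$. If not, then $K^r_Q$ contains $e$ but not $e'$. Hence $\mathcal F$ isolates $e$.
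\end{proof}

\subsection{Proof of Lemma~\ref{lem:paths}}\label{sec:paths}

As in~\cite{bonamy}, we combine P\'osa's rotations~\cite{posa} with two partitions into nested matchings. Each such matching lies on two zigzag paths, which also appear in~\cite[Lemma~2.1]{liu}. By taking both, we avoid the path covering theorems used in those papers.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
We use induction on $n$, and may assume that the graph $G$ has an edge. It suffices to find a non-empty set $S\subseteq V(G)$ and at most $32|S|$ paths that isolate every edge meeting $S$, since induction applies to $G-S$.

Suppose that $R$ is a longest path of $G$, that it starts at $x$, and that $xy\in E(G)$. Then $y$ lies on $R$; let $z$ be its predecessor. Exchanging $zy$ for $xy$ gives a longest path that starts at $z$ and contains $xy$ (it is $R$ itself if $z=x$). This step is a \emph{rotation}. Fix a longest path $P$ and a starting end. Let $\mathcal R$ be the set of paths obtained from $P$ by zero or more rotations, and let $S$ be the set of their starting vertices.

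For $R\in\mathcal R$, consider the set formed by $S$ and all neighbours of $S$ along $R$. A rotation exchanges $zy$ for $xy$ with $x,z\in S$, so it does not change this set. We therefore get the same set $U$ for all $R\in\mathcal R$. Taking $R=P$ shows that $U\subseteq V(P)$ and $h:=|U|\le3|S|$. Every edge that meets $S$ lies on some path of $\mathcal R$, so both of its ends are in $U$.

List $U$ as $u_1,\dots,u_h$ in the order of $P$, and call an edge a \emph{chord} if it meets $S$ and is not on $P$. For $\lambda\in\{1,2\}$ and $1\le m\le(\lambda+1)h$, let
\[
M_{\lambda,m}=\{\text{chords } u_iu_j:\ i<j \text{ and } i+\lambda j=m\}.
\]
There are $5h$ such sets. Each chord lies in two of them, and it is their only common element, since $i+j$ and $i+2j$ determine $i$ and $j$.

Within a non-empty set $M=M_{\lambda,m}$, the index $j$ decreases as $i$ increases. Thus $M=\{x_1y_1,\dots,x_sy_s\}$, where $x_1,\dots,x_s,y_s,\dots,y_1$ are distinct and occur in this order on $P$. Writing $uPv$ for the segment of $P$ between $u$ and $v$, the two paths
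\[
x_1y_1Py_2x_2Px_3y_3\cdots\qquad\text{and}\qquad y_1x_1Px_2y_2Py_3x_3\cdots,
\]
each continued until it has traversed $x_sy_s$, have exactly the edges of $M$ in common. Taking both paths for every non-empty $M$, we isolate all chords with at most $10h\le30|S|$ paths. Finally, at most $2|S|$ edges of $P$ meet $S$, and we take each of them as a path.
\end{proof}

\section{Further remarks}

Let $J$ be the disjoint union of four copies of $H^+$, with $p=4(|H|+2)$ vertices and $q=4(|E(H)|+2)$ edges. The proof of Theorem~\ref{thm:main} gives the bound $2^8Dn$ for any $D\ge384$ such that every graph $F$ with more than $D|F|$ edges contains a $J$-subdivision. Here are two other ways to choose $D$.

\subsection{Sparse graphs $H$}

One may take $D=2(22q+p)$, by the following standard argument. Mader~\cite{mader72} proved that average degree at least $4k$ forces a $k$-connected subgraph, so $F$ has a $(22q+p)$-connected subgraph. In it, choose $p$ vertices to represent $V(J)$. For each end of each edge of $J$, choose a neighbour of the corresponding vertex, so that all $p+2q$ chosen vertices are distinct. Deleting the first $p$ leaves a $22q$-connected graph. By a theorem of Bollob\'as and Thomason~\cite{bt96}, any $q$ disjoint pairs of vertices in such a graph can be joined by disjoint paths, and this completes a $J$-subdivision. Hence Theorem~\ref{thm:main} holds with $|H|+|E(H)|$ in place of $|H|^2$.

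\subsection{Conjecture~\ref{conj} from first principles}

If the dependence on $H$ is of no concern, then Lemma~\ref{lem:layers} itself supplies a value of $D$, in the manner of~\cite{mader67}. Let $k=2^pq$ and $D=2^{k+1}p$. Applying the lemma to a graph $F$ with more than $D|F|$ edges, we find a subgraph $F'$ with more than $2p|F'|$ edges and with $k$ disjoint connectors in $F$. The vertices of a maximal matching of $F'$ meet all edges of $F'$, so there is a matching with $p$ edges. For each connector, select from each of these edges an end with a neighbour in that connector. Only $2^p$ selections are possible, so some $q$ connectors select the same $p$ vertices. Using these vertices for $V(J)$, and routing each edge of $J$ through its own connector, we obtain a $J$-subdivision.

\begin{thebibliography}{99}

\bibitem{balogh} J.~Balogh, B.~Csaba, R.~R. Martin and A.~Pluh\'ar, On the path separation number of graphs, \emph{Discrete Appl. Math.} 213 (2016), 26--33.

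\bibitem{bt96} B.~Bollob\'as and A.~Thomason, Highly linked graphs, \emph{Combinatorica} 16 (1996), 313--320.

\bibitem{bt98} B.~Bollob\'as and A.~Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998), 883--887.

\bibitem{bonamy} M.~Bonamy, F.~Botler, F.~Dross, T.~Naia and J.~Skokan, Separating the edges of a graph by a linear number of paths, \emph{Adv. Comb.} 2023:6.

\bibitem{botler} F.~Botler and T.~Naia, Separating the edges of a graph by cycles and by subdivisions of $K_4$, \emph{J. Graph Theory} 110 (2025); arXiv:2407.02102.

\bibitem{cranston} D.~W. Cranston, J.~Noyman and G.~Yu, Separating path systems of size at most $7.75n$, arXiv:2610.07488 (2026).

\bibitem{falgas} V.~Falgas-Ravry, T.~Kittipassorn, D.~Kor\'andi, S.~Letzter and B.~Narayanan, Separating path systems, \emph{J. Comb.} 5 (2014), 335--354.

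\bibitem{jorgensen} L.~K. J{\o}rgensen and L.~Pyber, Covering a graph by topological complete subgraphs, \emph{Graphs Combin.} 6 (1990), 161--171.

\bibitem{ks} J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{source} G.~Kontogeorgiou, M.~Pavez-Sign\'e, M.~Stein, S.~Taruni and A.~Trujillo-Negrete, Separating edges by linearly many subdivisions, arXiv:2506.14011 (2025).

\bibitem{letzter} S.~Letzter, Separating paths systems of almost linear size, \emph{Trans. Amer. Math. Soc.} (2024); arXiv:2211.07732.

\bibitem{liu} X.-C. Liu, B.~Xu and X.~Yang, Strongly separating graph edges with $10n$ paths, arXiv:2609.08994 (2026).

\bibitem{mader67} W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{mader72} W.~Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

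\bibitem{posa} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{renyi} A.~R\'enyi, On random generating elements of a finite Boolean algebra, \emph{Acta Sci. Math. (Szeged)} 22 (1961), 75--81.

\bibitem{wagner} K.~Wagner, Beweis einer Abschw\"achung der Hadwiger-Vermutung, \emph{Math. Ann.} 153 (1964), 139--141.

\end{thebibliography}

\end{document}
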